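\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[top=3.5cm,bottom=3.5cm,left=3.25cm,right=3.25cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\String}{String}
\DeclareMathOperator{\CS}{CS}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\form}{\langle\ ,\ \rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
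\numberwithin{equation}{section}

\begin{document}

\title{String-equivariant bundle gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murray, Roberts, Stevenson and Vozzo showed that the bundle gerbe of a string structure is equivariant for the String 2-group. We give a necessary and sufficient condition for equivariance that applies to every connected Lie group, every string 2-group over it, every smooth action and every bundle gerbe, and we classify the equivariant structures with connection. Each equivariant structure has an integer weight, and on a principal bundle those of weight one are exactly the string structures. Actions preserving a connection are obtained by integrating moment maps, which are in general non-isotropic actions on the Courant algebroid of the gerbe. For simply connected groups, existence and classification are reduced to Lie algebra cohomology, whether or not the action is proper.
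\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a Lie group $G$ acts on a manifold $M$, one would like to know whether the action lifts to a given geometric object over $M$. For a line bundle with connection, and $G$ simply connected, the answer goes back to Kostant \cite{Kos}: lifts correspond to equivariant moment maps. For bundle gerbes \cite{Mur} the question arises in gauging the Wess--Zumino term of a sigma model. A moment map is now a family of 1-forms $\mu_\xi$, indexed by $\xi\in\fg$, and gauging requires that $\mu_\xi$ vanish on the vector field generated by $\xi$; see \cite{GSW}. This already fails for a compact simple group acting on itself by translations. We shall see that the symmetry can still be lifted if $G$ is replaced by a 2-group.

Our starting point is the main theorem of Murray, Roberts, Stevenson and Vozzo \cite[Theorem 6.10]{MRSV}. Let $G$ be compact, simple and simply connected, and let $P$ be a principal $G$-bundle. A string structure on $P$, in the sense of Waldorf \cite{Wal}, consists of a bundle gerbe $\cH$ on $P$ and some further data. The theorem says that these data make $\cH$ equivariant for the 2-group $\String_G$ of \cite{BCSS}. Precisely, $\cH$ has a \emph{simplicial extension} over the nerve of the action 2-groupoid. Here we remove the hypotheses on the group, the action and the gerbe, and determine exactly when such an extension exists. We allow any connected Lie group $G$ and any crossed module built from a central extension of $\Omega G$ by $U(1)$. We call these \emph{string 2-groups} over $G$.

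\subsection{Weights and moment maps}

We first show that every simplicial extension has a \emph{weight} $w\in\ZZ$. Extensions of weight $w$ are the same as trivialisations of the $w$-th power of an equivariant Chern--Simons bundle 2-gerbe (Theorem \ref{th:weight}). The case $w=1$, on a principal bundle, is the theorem of \cite{MRSV} together with its converse. This is in the spirit of the lifting theorem of Nikolaus and Waldorf \cite{NW} and of the rigid trivialisations of Roberts and Vozzo \cite{RV}.

Theorem \ref{th:criterion} then gives the general criterion. An extension exists if and only if two differential forms, on $M\times G$ and $M\times G^2$, can be found that solve an explicit linear system and reproduce the holonomy of $\cH$ on certain tori.

Suppose that the 2-group has a \emph{level} $\form$, an invariant symmetric bilinear form on $\fg$. This is automatic for compact $G$. We then obtain a version of Kostant's theorem (Theorem \ref{th:moment}). Let $H$ be the 3-curvature of $\cH$. A linear map $\mu\colon\fg\to\Omega^1(M)$ comes from a connection-preserving action of weight $w$ if and only if
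\[
\iota_\xi\mu_\xi=\tfrac w2\ip\xi\xi,\qquad
\mu_{[\xi,\zeta]}=L_\xi\mu_\zeta-\iota_\zeta(d\mu_\xi+\iota_\xi H),
\]
and a holonomy condition holds for loops in $G$. The actions with a given $\mu$ form a torsor for $\Hom(\pi_1G,U(1))$. The action of $G$ need not be proper, and $H$ need not be invariant.

The closest earlier result is that of Gaw\c{e}dzki, Suszek and Waldorf \cite{GSW}, who treat $w=0$ with $H$ invariant and find the same ambiguity by characters of $\pi_1G$. The displayed equations describe an extended action on an exact Courant algebroid \cite{BCG}. Baraglia and Hekmati \cite{BH} related the non-isotropic ones on principal bundles to string classes, and the link between Courant algebroids and infinitesimal symmetries of gerbes is developed in \cite{Col,DK}. Theorem \ref{th:moment} integrates these infinitesimal actions.

\subsection{Obstructions}

For $G$ simply connected, a string 2-group determines a class $[\omega]\in H^3(\fg)$. Evaluating $H$ on fundamental vector fields gives a Lie algebra cocycle $H_\fg$ with values in $C^\infty(M)$. Theorem \ref{th:vanEst} states that $\cH$ has a simplicial extension of weight $w$ if and only if
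\[
[H_\fg]=w[\omega]\quad\text{in }H^3(\fg;C^\infty(M)),
\]
and that the extensions are then classified by $H^2(\fg;C^\infty(M))$. For $w=0$ this is a van Est theorem of the kind proved in \cite{Cra,Lac}.

For the groups considered in \cite{MRSV} the problem always has exactly one solution: every bundle gerbe on every connected $G$-manifold is $\String_G$-equivariant, uniquely up to isomorphism (Theorem \ref{th:compact}). This is what the 3-connectedness of $\String_G$ would suggest, although Example \ref{ex:R3} shows that homotopy types do not decide the question in general. Meyer and Pennig \cite{MP} proved an analogous existence result for torus actions and continuous trace $C^*$-algebras. Other 2-groups that act on a gerbe are constructed in \cite{FRS,BMS}, but these depend on the manifold and on the gerbe.

\subsection{Summary}

Section \ref{S:background} fixes notation and discusses connections on string 2-groups. Section \ref{S:weight} introduces the weight. Section \ref{S:connections} contains the general criterion and the integration theorem for moment maps, and Section \ref{S:simply} treats simply connected groups. In Section \ref{S:string} we return to $\String_G$ and compute the extension class of a string structure. One calculation with differential forms is left to the appendix. We do not treat disconnected or infinite-dimensional groups $G$.

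\section{Background on string 2-groups and simplicial extensions}\label{S:background}

Throughout, $G$ is a connected finite-dimensional Lie group, acting smoothly on the right of a connected finite-dimensional manifold $M$. The other manifolds are Fr\'echet manifolds with smooth partitions of unity. For the spaces of paths and loops used below, partitions of unity are provided by \cite[Theorem 16.10]{KM}. On a simplicial manifold, $\delta$ denotes the alternating sum, or tensor product, of the pullbacks by the face maps.

\subsection{String 2-groups}

Let $L=PG$ be the group of smooth paths $l\colon[0,1]\to G$ with $l(0)=1$, and let $K=\Omega G$ be the subgroup with $l(1)=1$. The group $L$ acts on $M$ through the endpoint. It is smoothly contracted by $l_u(\tau)=l(u\tau)$, $u\in[0,1]$.

\begin{definition}
A \emph{string 2-group} over $G$ is a crossed module of Fr\'echet Lie groups $\cK=(\hat K\xrightarrow{t}L)$ in which $t$ exhibits $\hat K$ as a locally trivial central extension of $K$ by $U(1)$.
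\end{definition}

The basic example is $\String_G$, for which $\hat K$ is the level one extension \cite{BCSS}. We write $k^l$ for the action of $l^{-1}$ on $k$. Since $L$ is connected, it acts trivially on $U(1)$ and on $\pi_0\hat K=\pi_1G$. Since $\pi_1K=\pi_2G=0$, the fundamental group of each component of $\hat K$ is generated by an orbit of $U(1)$.

Let $X_\bullet=E\cK(M)_\bullet$ be the nerve of the action 2-groupoid \cite[Section 6.4]{MRSV}. A $p$-simplex consists of $m\in M$, elements $l_{ij}\in L$ for $i<j$, and elements $k_{hij}\in\hat K$ for $h<i<j$. They satisfy $l_{hj}=l_{hi}l_{ij}t(k_{hij})$, and on each tetrahedron
\begin{equation}\label{E:tetra}
k_{123}\,k_{013}=k_{012}^{\,l_{23}}\,k_{023}.
\end{equation}
The elements $m$, $l_{0i}$ and $k_{0ij}$ may be chosen freely. We write $X_1=M\times L$ and $X_2=M\times L^2\times\hat K$, where the faces of $(m,l_1,l_2,k)$ are
\[
d_0=(ml_1,l_2),\qquad d_1=(m,l_1l_2t(k)),\qquad d_2=(m,l_1).
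\]
Forgetting the $k_{hij}$ gives a simplicial manifold $W_\bullet$, and $X_2\to W_2$ is a principal $U(1)$-bundle, which we call $Q$. Taking endpoints maps $W_p$ to $EG(M)_p=M\times G^p$. We suppress pullbacks along these maps and along the projections to $G^p$.

Let $\cB$ be the lifting bundle gerbe of $L\to G$, whose fibre at $(l,l\gamma)$ is $\hat K_\gamma$. If the edges $l_{01},l_{12},l_{02}$ of a point of $W_2$ are multiplied on the right by $t(k_1),t(k_2),t(k_3)$, then the rule
\[
k\longmapsto k_2^{-1}(k_1^{\,l_{12}})^{-1}k\,k_3
\]
identifies the two fibres of $Q$. This makes $Q^*$ a trivialisation of $\delta\cB$. The quadruples satisfying \eqref{E:tetra} define a section $a$ of $\delta Q^*$, which descends to $M\times G^3$. When $M$ is a principal bundle, $(\cB,Q^*,a)$ is its Chern--Simons bundle 2-gerbe \cite[Section 6.3]{MRSV}.

\subsection{Simplicial extensions}

Connection forms are real, and restrict to $dz/2\pi iz$ on fibres. Fix a bundle gerbe $\cH$ on $M$ with a connection and a curving $f$, and let $H$ be the 3-curvature.

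Any trivialisation $T$ of a gerbe with connection carries compatible connections. These form an affine space over the 1-forms on the base. The \emph{2-form} of such a connection is the curving minus the curvature of $T$. It descends to the base and is a primitive of the 3-curvature. On a closed oriented surface, $\exp(2\pi i\int\cdot)$ applied to this 2-form is the holonomy of the gerbe. Two trivialisations differ by a $U(1)$-bundle $T\oslash T'$ on the base.

A trivialisation $T$ of $\delta\cH$ over $X_1$ is a smooth family of invertible bimodules $T_{(m,l)}$ between $\cH_m$ and $\cH_{ml}$. We write $\otimes$ for their composition. The $U(1)$-bundle $A_T\to X_2$ has as its fibre at $x$ the isomorphisms $T_{d_1x}\to T_{d_2x}\otimes T_{d_0x}$. A \emph{simplicial extension} of $\cH$ is a pair $(T,s)$, where $s$ is a section of $A_T$ with $\delta s=1$. We always use the standard simplicial surjective submersion, as \cite[Proposition 3.5]{MRSV} allows. An \emph{isomorphism} of extensions is an isomorphism of trivialisations that preserves $s$.

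Put $c=s^{-1}$ and omit $m$ from the notation. Then $\delta s=1$ is the associative law
\begin{equation}\label{E:assoc}
c(l_{02},l_{23},k_{023})\circ\bigl(c(l_{01},l_{12},k_{012})\otimes1\bigr)
=c(l_{01},l_{13},k_{013})\circ\bigl(1\otimes c(l_{12},l_{23},k_{123})\bigr).
\end{equation}

Over $M\times\{1\}$ the gerbe $\delta\cH$ has a canonical trivialisation with connection $I$, the identity bimodule, whose 2-form is zero. There is a unique isomorphism $e\colon I\to T|_{M\times\{1\}}$ carrying the gerbe product to $c(1,1,1)$. We call $e$ the \emph{unit}. Isomorphisms of extensions preserve units. Applying \eqref{E:assoc} to the edges $l,1,1$, with all $k_{hij}=1$, shows that $c(l,1,1)$ is the right action of $I$ on $T_{(m,l)}$.

Given a compatible connection on $T$, let $\eta_2\in\Omega^2(X_1)$ be its 2-form. The induced connection $\nabla_{A_T}$ has curvature $-\delta\eta_2$. Putting $\eta_1=s^*\nabla_{A_T}$, we have
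\begin{equation}\label{E:cocycle}
d\eta_2=\delta H,\qquad d\eta_1+\delta\eta_2=0,\qquad\delta\eta_1=0.
\end{equation}
The cocycle $(0,\eta_1,\eta_2,H)$ represents the \emph{extension class} \cite[Proposition 3.7]{MRSV}.

\subsection{Connections on a string 2-group}

Take $M$ to be a point. Choose a connection and a curving $B\in\Omega^2(L)$ on $\cB$, and a connection $\lambda$ on $Q$ whose dual is compatible with $\delta\cB$. We call these choices a \emph{connection on $\cK$}. The forms
\begin{equation}\label{E:universal}
\omega=dB,\qquad\kappa=d\lambda+\delta B,\qquad\chi=\delta\lambda
\end{equation}
descend to $G$, $G^2$ and $G^3$ respectively. They satisfy $\delta\omega=d\kappa$, $\delta\kappa=d\chi$ and $\delta\chi=0$. We fix a connection on $\cK$ and pull it back to $X_\bullet$.

Let $\theta$ and $\hat\theta$ be the left and right Maurer--Cartan forms of $G$. For an invariant symmetric bilinear form $\form$ on $\fg$, the Polyakov--Wiegmann identity says that
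\begin{equation}\label{E:level}
\omega=\tfrac1{12}\ip\theta{[\theta,\theta]},\qquad
\kappa=\tfrac12\ip{\theta_1}{\hat\theta_2},\qquad\chi=0
\end{equation}
satisfy the same three equations.

\begin{definition}
We say that $\cK$ has \emph{level} $\form$ if it is equipped with a connection for which \eqref{E:level} holds.
\end{definition}

For example, $\hat K=K\times U(1)$ has level zero for any $G$. The next result is essentially that of \cite{WalMult}. Explicit forms for $\String_G$ can be found in \cite{RV}.

\begin{proposition}\label{P:level}
If $G$ is compact, every string 2-group over $G$ has a level.
\end{proposition}

\begin{proof}
By Bott's theorem \cite{Bott}, the $\delta$-cohomology $H^p(\Omega^q(G^\bullet))$ is zero for $p\ne q$ and is isomorphic to $S^q(\fg^*)^G$ for $p=q$. If $\frac12\ip{\theta_1}{\hat\theta_2}=\delta b$, then contracting with $\xi$ in the second variable gives $\iota_\xi b=\frac12\ip\theta\xi$, so $\ip\xi\xi=0$. By counting dimensions, every class with $p=q=2$ is therefore represented by a form $\kappa$ as in \eqref{E:level}.

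Since $\delta\chi=0$, we can add a 1-form on $G^2$ to $\lambda$ to make $\chi=0$. Then $\delta\kappa=0$, and adding a 2-form on $G$ to $B$ puts $\kappa$ in the required form. Now $\omega-\frac1{12}\ip\theta{[\theta,\theta]}$ is a $\delta$-closed 3-form on $G$, so it vanishes.
\end{proof}

\section{The weight of a simplicial extension}\label{S:weight}

The bundle $A_T$ is pulled back from $W_2$, so we can compare the values of $s$ along a fibre of $Q$.

\begin{lemma}\label{L:weight}
For every simplicial extension there is an integer $w$, its \emph{weight}, such that $s(xz)=s(x)z^w$ for all $x\in X_2$ and $z\in U(1)$.
\end{lemma}

\begin{proof}
Define $n(x,z)\in U(1)$ by $s(xz)=s(x)n(x,z)$. Equation \eqref{E:tetra} is preserved if we multiply one factor on each side by $z$. As $\delta s=1$ holds both before and after this change, $n(\,\cdot\,,z)$ takes the same value on all four faces of any 3-simplex.

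Any $x\in X_2$ is the face $012$ of a 3-simplex with $k_{123}=1$. Multiplying $k_{012}$ and $k_{123}$ by $z'$ leaves the face $013$ unchanged, so $n(xz',z)=n(x,z)$. Hence $n(x,\,\cdot\,)$ is a character $z\mapsto z^{w(x)}$, and $w$ is locally constant. Finally, $w(x)$ equals the value of $w$ on the face $123$, which lies in the connected set $M\times L^2\times\{1\}$.
\end{proof}

\begin{definition}
A \emph{$w$-twisted equivariant structure} on $\cH$ is a stable isomorphism $\cL\colon\cB^w\to\delta\cH$ over $M\times G$, together with a section $\vartheta$ of $Q^{-w}\otimes\delta\cL$ over $M\times G^2$ such that $\delta\vartheta=a^w$.
\end{definition}

For $w=0$ this is a weak action of $G$. For $w=1$ and $M$ a principal bundle, $(\cH,\cL,\vartheta)$ is a trivialisation of the Chern--Simons bundle 2-gerbe, that is, a string structure.

Let us spell the definition out. The stable isomorphism $\cL$ is a trivialisation $T$ of $\delta\cH$ over $X_1$, together with smooth isomorphisms $r_k\colon T_{(m,l)}\to T_{(m,lt(k))}$ such that
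\begin{equation}\label{E:r}
r_{kk'}=r_{k'}\circ r_k,\qquad r_{kz}=z^{-w}r_k.
\end{equation}
A section $\vartheta$ of $Q^{-w}\otimes A_T$ over $W_2$ is the same as a section $s(x)=\vartheta\otimes x^w$ of $A_T$ over $X_2$ that satisfies $s(xz)=s(x)z^w$. It descends to $M\times G^2$ exactly when
\begin{equation}\label{E:descent}
c\bigl(l_1t(k_1),\,l_2t(k_2),\,k_2^{-1}(k_1^{\,l_2})^{-1}kk_3\bigr)\circ(r_{k_1}\otimes r_{k_2})
=r_{k_3}\circ c(l_1,l_2,k).
\end{equation}
By the definition of $a$, the equation $\delta\vartheta=a^w$ is \eqref{E:assoc}. So forgetting $r$ gives a simplicial extension of weight $w$. For a string structure it is the extension constructed in \cite[Section 6.4]{MRSV}.

\begin{theorem}\label{th:weight}
Forgetting $r$ is an isomorphism from the groupoid of $w$-twisted equivariant structures on $\cH$ to the groupoid of simplicial extensions of $\cH$ of weight $w$.
\end{theorem}

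\begin{proof}
Let $(T,s)$ have weight $w$. Setting $l_2=1$ and $k=k_1=k_2=1$ in \eqref{E:descent} shows that the only possible choice is
\begin{equation}\label{E:rdef}
r_k=c(l,1,k)\circ c(l,1,1)^{-1}\qquad\text{on }T_{(m,l)}.
\end{equation}
This satisfies $r_{kz}=z^{-w}r_k$, and it commutes with isomorphisms of extensions. We check the remaining conditions.

Apply \eqref{E:assoc} with $(l_{01},l_{12},l_{23})=(l_1,l_2,1)$ and
\[
(k_{012},k_{123},k_{023},k_{013})=(k,\,k_2,\,k_3,\,k_2^{-1}kk_3).
\]
Dividing by the case $k_2=k_3=1$ gives
\[
r_{k_3}\circ c(l_1,l_2,k)=c(l_1,l_2t(k_2),k_2^{-1}kk_3)\circ(1\otimes r_{k_2}).
\]
Taking $k_2=1$ here proves the first equation in \eqref{E:r}. Next apply \eqref{E:assoc} with $(l_{01},l_{12},l_{23})=(l_1,1,l_2)$ and
\[
(k_{012},k_{123},k_{023},k_{013})=(k_1,\,1,\,(k_1^{\,l_2})^{-1}k,\,k).
\]
The right-hand side does not depend on $k_1$, so
\[
c(l_1t(k_1),l_2,(k_1^{\,l_2})^{-1}k)\circ(r_{k_1}\otimes1)=c(l_1,l_2,k).
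\]
These two identities together give \eqref{E:descent}.
\end{proof}

\section{Simplicial extensions with connection}\label{S:connections}

\subsection{A criterion for equivariance}

\begin{definition}
A \emph{connection} on a simplicial extension of weight $w$ is a compatible connection on $T$ such that $\epsilon=\eta_1-w\lambda$ descends to $M\times G^2$ and restricts to zero on $M\times\{(1,1)\}$. It is \emph{strict} if $\epsilon=0$.
\end{definition}

\begin{lemma}\label{L:connection}
Every simplicial extension has a connection. For any connection, $b=\eta_2-wB$ descends to $M\times G$, and
\begin{equation}\label{E:system}
db=\delta H-w\omega,\qquad\delta b+d\epsilon=-w\kappa,\qquad
\delta\epsilon=-w\chi,\qquad\epsilon|_{M\times\{(1,1)\}}=0.
\end{equation}
\end{lemma}

\begin{proof}
By Theorem \ref{th:weight}, $T$ underlies a trivialisation $\cL$ of $\cB^{-w}\otimes\delta\cH$ over $M\times G$. Choose a compatible connection on $\cL$. The induced connection on $Q^{-w}\otimes\delta\cL$ descends to $M\times G^2$, and its pullback by $\vartheta$ is $\eta_1-w\lambda$. Adding a 1-form $\rho$ on $M$ to the connection adds $\rho$ to $\epsilon|_{M\times\{(1,1)\}}$, so we can make this restriction vanish.

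For any connection, \eqref{E:cocycle} and \eqref{E:universal} give the equations \eqref{E:system} on $X_\bullet$. Restricting the second of them to $M\times\{(1,1,1)\}$ gives $b|_{M\times\{1\}}=0$. Restricting it to $l_2=1$ then shows that the pullback of $b$ by $(m,l,k)\mapsto(m,lt(k))$ agrees with its pullback by $(m,l,k)\mapsto(m,l)$. So $b$ descends.
\end{proof}

To go in the other direction, we first construct $T$.

\begin{lemma}\label{L:T}
Let $\eta_2\in\Omega^2(M\times L)$ satisfy $d\eta_2=\delta H$ and $\eta_2|_{M\times\{1\}}=0$. Then there is a trivialisation $T$ of $\delta\cH$, with a compatible connection whose 2-form is $\eta_2$, and with a parallel isomorphism $e\colon I\to T|_{M\times\{1\}}$. These data are unique up to a unique isomorphism.

The same is true if forms and connections are defined only along the submanifolds $\{m\}\times L$, depending smoothly on $m$.
\end{lemma}

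\begin{proof}
The gerbe $\delta\cH$ is trivial on the deformation retract $M\times\{1\}$, so it has a trivialisation $T$. After tensoring $T$ with a bundle pulled back from $M$, we can choose $e$. Choose a compatible connection, and add a 1-form from $M$ to make $e$ parallel. The resulting 2-form differs from $\eta_2$ by a closed form that vanishes on $M\times\{1\}$. The homotopy formula for the contraction of $L$ gives a primitive of the difference that also vanishes there. We use it to correct the connection.

Two solutions differ by a flat bundle with a parallel section over $M\times\{1\}$. Parallel transport along the contraction extends this section uniquely to a parallel section over $M\times L$.

The contraction preserves each $\{m\}\times L$, so the same proof gives the last statement.
\end{proof}

Let $\gamma$ be a smooth closed curve in $G$ based at $1$, and let $\ell$ be a smooth closed curve in $M$. We write $\ell\gamma$ for the torus $(u,v)\mapsto\ell(v)\gamma(u)$ in $M$, and $\ell\times\gamma$ for the torus $(u,v)\mapsto(\ell(v),\gamma(u))$ in $M\times G$. Both are oriented by $du\wedge dv$.

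\begin{theorem}\label{th:criterion}
Let $\cK$ be any string 2-group over $G$, and let $w\in\ZZ$. Forms $b\in\Omega^2(M\times G)$ and $\epsilon\in\Omega^1(M\times G^2)$ come from a simplicial extension of $\cH$ of weight $w$ with connection if and only if they satisfy \eqref{E:system} and
\begin{equation}\label{E:torus}
\hol_\cH(\ell\gamma)=\exp\Bigl(2\pi i\int_{\ell\times\gamma}b\Bigr)\qquad\text{for all $\ell$ and $\gamma$}.
\end{equation}
In particular, $\cH$ has an extension of weight $w$ if and only if such forms exist.

The extensions with connection that have a given $(b,\epsilon)$ have no non-trivial automorphisms, and their isomorphism classes form a torsor for $\Hom(\pi_1G,U(1))$. If $G$ is simply connected, then \eqref{E:torus} follows from \eqref{E:system}.
\end{theorem}

\begin{proof}
We begin by interpreting \eqref{E:torus}. Let $T$ be a trivialisation of $\delta\cH$ over $X_1$ with a connection whose 2-form is $wB+b$. Regarding $\gamma$ as an element of $K$, put
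\[
J_\gamma=T|_{M\times\{\gamma\}}\oslash T|_{M\times\{1\}}.
\]
The cylinder $C(u,v)=(\ell(v),\gamma_u)$ in $M\times L$ covers $\ell\times\gamma$. Choose a trivialisation $R$ with connection of $\delta\cH$ over this torus, with 2-form $\eta_R$. Since $d_1$ maps the torus to a curve, $\exp(2\pi i\int\eta_R)=\hol_\cH(\ell\gamma)$. Since the $L$-component of $C$ depends on $u$ alone, $C^*B=0$. So the bundle $C^*T\oslash R$ on the cylinder has curvature $\eta_R-C^*b$. The ratio of its two boundary holonomies is the holonomy of $J_\gamma$ around $\ell$. By Stokes' theorem, \eqref{E:torus} holds if and only if every $J_\gamma$ has trivial holonomy.

\emph{Necessity.} The form $\eta_1$ vanishes on each slice $M\times\{(1,1,k)\}$ of $X_2$, so $s$ is parallel there. If $t(k)=\gamma$, the restrictions of $A_T$ to the slices through $k$ and through $1$ differ by $J_\gamma^*$. Hence $J_\gamma$ has a parallel section.

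\emph{Existence.} Put $\eta_2=wB+b$ and $\eta_1=w\lambda+\epsilon$. These satisfy \eqref{E:cocycle}, and $\eta_2|_{M\times\{1\}}=0$. Let $T$ be given by Lemma \ref{L:T}. Then the connection $\nabla_{A_T}-\eta_1$ is flat.

Each component of $X_2$ contains a slice $M\times\{(1,1,k)\}$ with $t(k)=\gamma$ a smooth closed curve. Its fundamental group is generated by loops in this slice and by a fibre of $Q$. On the slice the flat bundle is $J_\gamma^*$, which has trivial holonomy. On a fibre of $Q$ the connection $\nabla_{A_T}$ is trivial and $\eta_1$ has integral $w\in\ZZ$, so the holonomy is again trivial. There is therefore a section $s$ with $s^*\nabla_{A_T}=\eta_1$. Restricting this equation to the fibres of $Q$ gives $s(xz)=s(x)z^w$.

Since $\delta\eta_1=0$, the function $\delta s$ on $X_3$ is locally constant. By the pentagon identity for bimodules, it is a 3-cocycle on the simplicial set $\pi_0X_\bullet$. By \eqref{E:tetra}, this simplicial set is the standard model of $K(\pi_1G,2)$. Its third integral homology is zero \cite{EM}, and $U(1)$ is divisible, so $\delta s=\delta h$ for a locally constant function $h$ on $X_2$. Then $(T,sh^{-1})$ is the required extension.

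\emph{Classification.} Let $(T,s)$ and $(T',s')$ have the same forms. Their units are parallel, so Lemma \ref{L:T} gives a unique isomorphism $T\cong T'$ preserving connections and units. It is the only candidate for an isomorphism of extensions with connection. Under it $s'=sh$, where $h$ is locally constant and so is a function on $\pi_0X_2=\pi_1G$. We have $h(1)=1$ because the units agree, and $\delta h=1$ then says that $h$ is a homomorphism. Conversely, multiplying $s$ by any homomorphism gives an extension with the same forms.

Finally, suppose that $\gamma$ bounds a disc $D$. The forms $d_1^*H$ and $\omega$ vanish on $\ell\times D$ for reasons of dimension. So both sides of \eqref{E:torus} equal $\exp(2\pi i\int d_0^*H)$, the integral being over this solid torus.
\end{proof}

\subsection{Moment maps}

Now suppose that $\cK$ has level $\form$. We use the same letter for $\xi\in\fg$, for the vector field it generates on $M$, and for the left-invariant vector field on the second factor of $M\times G$. These two vector fields are related by $d_0$. For a strict connection, \eqref{E:system} becomes
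\begin{equation}\label{E:strict}
db=\delta H-w\omega,\qquad\delta b=-w\kappa.
\end{equation}
We define the \emph{moment map} $\mu\colon\fg\to\Omega^1(M)$ by $\mu_\xi=(\iota_\xi b)|_{M\times\{1\}}$, and put $\sigma_\xi=d\mu_\xi+\iota_\xi H$.

The following lemma is proved in Appendix \ref{app}. For $w=0$ it is a case of the integration of infinitesimally multiplicative forms in \cite{BCWZ}.

\begin{lemma}\label{L:IM}
Let $w\in\RR$. A solution $b$ of \eqref{E:strict} satisfies
\begin{equation}\label{E:b}
b|_{M\times\{1\}}=0,\qquad
\iota_\xi b=d_0^*\mu_\xi-\tfrac w2\ip\theta\xi,\qquad
L_\xi b=d_0^*\sigma_\xi,
\end{equation}
and so is determined by its moment map. Moreover
\begin{align}
\iota_\xi\mu_\xi&=\tfrac w2\ip\xi\xi,\label{E:M1}\\
\mu_{[\xi,\zeta]}&=L_\xi\mu_\zeta-\iota_\zeta\sigma_\xi.\label{E:M2}
\end{align}
If $G$ is simply connected, every linear map $\mu$ satisfying \eqref{E:M1} and \eqref{E:M2} is the moment map of a solution.
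\end{lemma}

Equation \eqref{E:M2} says that $\xi\mapsto\xi+\mu_\xi$ preserves brackets, where $TM\oplus T^*M$ has the $H$-twisted Dorfman bracket. Equation \eqref{E:M1} says that this map pulls the natural pairing back to $w\form$.

\begin{theorem}\label{th:moment}
Let $\cK$ have level $\form$, and let $w\in\ZZ$. A linear map $\mu\colon\fg\to\Omega^1(M)$ is the moment map of a simplicial extension of $\cH$ of weight $w$ with strict connection if and only if it satisfies \eqref{E:M1}, \eqref{E:M2} and
\begin{equation}\label{E:M3}
\hol_\cH(\ell\gamma)=\exp\Bigl(2\pi i\int_0^1\Bigl(\oint_{\ell\,\gamma(u)}\mu_{\gamma(u)^{-1}\dot\gamma(u)}\Bigr)du\Bigr)
\qquad\text{for all $\ell$ and $\gamma$}.
\end{equation}
The isomorphism classes with a given moment map form a torsor for $\Hom(\pi_1G,U(1))$, and there are no non-trivial automorphisms. If $G$ is simply connected, \eqref{E:M3} may be omitted.

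If the action is proper, every simplicial extension admits a strict connection. In that case $\cH$ has an extension of weight $w$ if and only if such a $\mu$ exists.
\end{theorem}

\begin{proof}
By \eqref{E:b}, the double integral in \eqref{E:M3} is the integral of $b$ over $\ell\times\gamma$. So necessity, the classification and the simply connected case follow from Lemma \ref{L:IM} and Theorem \ref{th:criterion}.

For sufficiency in general, Lemma \ref{L:IM} gives a solution $b$ on $M\times\tilde G$, where $\tilde G$ is the universal cover. We must show that it descends to $M\times G$. Lift $\gamma$ to a path in $\tilde G$ from $1$ to a point $g$, and put $\beta=b|_{M\times\{g\}}$. Let $D$ be a disc in $M$ with boundary $\ell$. Apply Stokes' theorem to $db=\delta H-w\omega$ on $[0,1]\times D$, mapped to $M\times\tilde G$ using this path. We obtain
\[
\int_{[0,1]\times D}d_0^*H=\int_D\beta-\int_{[0,1]\times\partial D}b.
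\]
Applying $\exp(2\pi i\,\cdot)$ to the left-hand side gives $\hol_\cH(\ell\gamma)^{-1}$. So \eqref{E:M3} implies that $\int_D\beta$ is an integer for every disc, and hence $\beta=0$. Restricting $\delta b=-w\kappa$ to $M\times\tilde G\times\{g\}$ now shows that $b$ is invariant under translation by $g$. Thus $b$ descends, and Theorem \ref{th:criterion} applies with $\epsilon=0$.

For the last statement, choose any connection. Since $\chi=0$, we have $\delta\epsilon=0$. For a proper Lie groupoid, the $\delta$-cohomology of $q$-forms on the nerve vanishes in degrees $p>q$ \cite{AC}. So $\epsilon=\delta\rho$ for a 1-form $\rho$ on $M\times G$, and subtracting $\rho$ makes the connection strict.
\end{proof}

\section{Simply connected groups}\label{S:simply}

We now allow any $\cK$ and any action, and classify extensions without connection. As in van Est's method, we differentiate in the last variable only.

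For $p\geq1$, the \emph{leaves} of $X_p$, or of $M\times G^p$, are the fibres of the last face map $d_p$. By the simplicial identities, every face map sends leaves into leaves, and $d_p$ sends them to points. So $d$ and $\delta$ act on leafwise forms, and we may speak of leafwise connections. The leaves of $X_p$ are copies of $L\times\hat K^{p-1}$.

Write $C^q=\Hom(\Lambda^q\fg,C^\infty(M))$, with the Chevalley--Eilenberg differential $d$. A cochain $\phi\in C^q$ defines a leafwise form on $M\times G$ by
\[
\tilde\phi_{(m,g)}(\xi_1,\dots,\xi_q)=\phi(\xi_1,\dots,\xi_q)(mg),
\]
and $d\tilde\phi=\widetilde{d\phi}$. On leaves $\delta H=\tilde H_\fg$, where $H_\fg\in C^3$ is $H$ evaluated on fundamental vector fields.

\begin{lemma}\label{L:leaf}
Let $q\geq1$.
\begin{enumerate}
\item The $\delta$-closed leafwise $q$-forms on $X_1$, or on $M\times G$, are exactly the forms $\tilde\phi$ with $\phi\in C^q$.
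\item For $p\geq2$, every $\delta$-closed leafwise $q$-form on $M\times G^p$ is $\delta$-exact.
\end{enumerate}
\end{lemma}

\begin{proof}
We trivialise tangent spaces by left translation. A leafwise tangent vector to $X_2$ is sent by $d_0$ and $d_1$ to two elements of the Lie algebra of $L$ with the same endpoint in $\fg$, and every such pair occurs. So a leafwise form on $X_1$ is $\delta$-closed exactly when its value at $(m,l)$ depends only on $ml$ and on the endpoints of its arguments. The argument on $M\times G$ is the same. This proves (1).

A leafwise form $\alpha$ on $M\times G^p$ is a function with values in $\Lambda^q\fg^*$. Let $h\alpha$ be the function obtained by setting the last variable equal to $1$. Then $h\delta\alpha=\delta h\alpha+(-1)^p\alpha$, which proves (2).
\end{proof}

Apply the lemma with $M$ a point. By changing first $\lambda$ and then $B$, as in Proposition \ref{P:level}, we can arrange that $\chi$ and $\kappa$ vanish on leaves. Then $\omega$ is left-invariant, and so is a Lie algebra 3-cocycle. We assume that this has been done. If $\cK$ has a level, no change is needed.

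\begin{theorem}\label{th:vanEst}
Let $G$ be simply connected and let $\cK$ be any string 2-group over $G$. The groupoid of simplicial extensions of $\cH$ of weight $w$ is equivalent to the groupoid whose objects are the solutions $\phi\in C^2$ of
\begin{equation}\label{E:phi}
d\phi=H_\fg-w\omega,
\end{equation}
and whose morphisms $\phi\to\phi'$ are the $\psi\in C^1$ with $\phi'=\phi-d\psi$.

In particular, an extension of weight $w$ exists if and only if $[H_\fg]=w[\omega]$ in $H^3(\fg;C^\infty(M))$. The isomorphism classes then form a torsor for $H^2(\fg;C^\infty(M))$.
\end{theorem}

\begin{proof}
Call a compatible leafwise connection on $T$ \emph{strict} if $\eta_1=w\lambda$ on leaves. Every extension has one. Indeed, take a connection from Lemma \ref{L:connection}. Then $\epsilon$ is $\delta$-closed on leaves, and Lemma \ref{L:leaf}(2) allows us to remove it.

For a strict leafwise connection, $\eta_2-wB$ is $\delta$-closed on leaves. It is therefore of the form $\tilde\phi$, and $d\eta_2=\delta H$ becomes \eqref{E:phi}. By Lemma \ref{L:leaf}(1), the other strict leafwise connections are obtained by adding $\tilde\psi$ with $\psi\in C^1$. This replaces $\phi$ by $\phi-d\psi$. So it is enough to prove that each solution $\phi$ comes from an extension with strict leafwise connection, unique up to a unique isomorphism.

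Given $\phi$, the leafwise form of Lemma \ref{L:T} provides $T$ and $e$ with $\eta_2=wB+\tilde\phi$. The connection $\nabla_{A_T}-w\lambda$ is flat on the leaves $L\times\hat K$ of $X_2$. These leaves are connected, because $G$ is simply connected. Their fundamental groups are generated by a fibre of $Q$, around which the holonomy is trivial because $w\in\ZZ$.

Each leaf contains exactly one point of the form $(m,l,1,1)$. At this point define $c=s^{-1}$ to be the right action of $I$, using $e$. Extend $s$ over the leaf by parallel transport. The section $s$ is smooth, since locally the paths used can be chosen to depend smoothly on the point. It satisfies $\eta_1=w\lambda$ on leaves, and so $s(xz)=s(x)z^w$.

Since $\chi$ vanishes on leaves, $\delta s$ is constant on each of the connected leaves of $X_3$. Each such leaf contains a simplex with $l_{23}=1$ and $k_{123}=k_{023}=1$. There \eqref{E:assoc} says that $c(l_1,l_2,k)$ commutes with the right action of $I$, which is true of every isomorphism of bimodules. Hence $\delta s=1$.

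Now take two extensions with the same $\phi$. By Lemma \ref{L:T} there is a unique isomorphism between their trivialisations that preserves leafwise connections and units. Under it, the ratio of the two sections is constant on leaves. It equals $1$ at the points $(m,l,1,1)$, where both sections are given by the right action. So the sections agree.
\end{proof}

\begin{example}\label{ex:R3}
Let $G=\RR^3$ act on $M=\RR^3/\ZZ^3\times\RR$ by $(x,y)\cdot g=(x+e^yg,y)$, and let $\cH$ have 3-curvature $dx_1\wedge dx_2\wedge dx_3$. Identify $C^3$ with $C^\infty(M)$. Then $H_\fg=e^{3y}$, while $\omega$ is a constant. Coboundaries have integral zero over each torus $y=\mathrm{const}$, so \eqref{E:phi} has no solution. Thus $\cH$ is not equivariant for any string 2-group over $G$, although $G$ is contractible.
\end{example}

\section{The String group and string structures}\label{S:string}

In this section $G$ is compact, simple and simply connected, and $\cK=\String_G$. We give $\cK$ a level using Proposition \ref{P:level}. The class $[\omega]$ is the Dixmier--Douady class of $\cB$, and it generates $H^3(G;\ZZ)$. Let $(e_j)$ be a basis of $\fg$ that is orthonormal for minus the Killing form, so that $\sum_j[e_j,[e_j,\xi]]=-\xi$.

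\begin{theorem}\label{th:compact}
Every bundle gerbe $\cH$ on a connected $G$-manifold $M$ has a simplicial extension for the action of $\String_G$, and this extension is unique up to isomorphism. Its weight $w$ is determined by the condition that the Dixmier--Douady class of $\cH$ pulls back to $w[\omega]$ along any orbit map $G\to M$.

If $H$ is invariant, the extension carries a canonical strict connection, with moment map
\[
\mu_\xi=\sum_j\iota_{e_j}\iota_{[e_j,\xi]}H.
\]
\end{theorem}

\begin{proof}
The average of $H$ over $G$ is cohomologous to $H$. So after changing the curving we may assume that $H$ is invariant. Then $d\,\iota_\xi\iota_\zeta H=\iota_{[\xi,\zeta]}H$, and the stated $\mu$ satisfies $\sigma_\xi=0$. It also satisfies $L_\xi\mu_\zeta=\mu_{[\xi,\zeta]}$, because $H$ and $\sum_je_j\otimes e_j$ are invariant. This proves \eqref{E:M2}.

Next, $d\,\iota_\xi\mu_\xi=L_\xi\mu_\xi+\iota_\xi\iota_\xi H=0$. So $\iota_\xi\mu_\xi$ is a constant, and it defines an invariant quadratic form on $\fg$. As $\fg$ is simple, \eqref{E:M1} holds for some $w\in\RR$. Let $b$ be given by Lemma \ref{L:IM}. Restricting $db=\delta H-w\omega$ to $\{m\}\times G$ shows that $[H]$ pulls back to $w[\omega]$. Hence $w\in\ZZ$, and Theorem \ref{th:moment} gives an extension with strict connection, unique up to a unique isomorphism.

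The same restriction, applied to \eqref{E:system}, shows that every extension has this weight. By Theorem \ref{th:vanEst}, it remains to see that $H^2(\fg;C^\infty(M))=0$. By averaging, each class has a representative $\Lambda^2\fg\to C^\infty(M)$ that is $G$-equivariant. Its image is a finite-dimensional submodule, so it is a coboundary by Whitehead's second lemma.
\end{proof}

Finally, let $\pi\colon P\to N$ be a principal $G$-bundle over a connected base, and let $\alpha$ be a connection on $P$ with curvature $F$. Put
\[
\CS(\alpha)=-\tfrac12\ip\alpha F+\tfrac1{12}\ip\alpha{[\alpha,\alpha]},\qquad
b_\alpha=\tfrac12\ip{\hat\theta}\alpha\in\Omega^2(P\times G).
\]
The identity $d_0^*\alpha=\Ad_g^{-1}\alpha+\theta$ gives $\delta b_\alpha=-\kappa$. We also have $\iota_\xi\CS(\alpha)=-\frac12\ip{d\alpha}\xi$.

\begin{theorem}\label{th:string}
Let $\cH$ be a bundle gerbe on $P$.
\begin{enumerate}
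\item The construction of \cite[Theorem 6.10]{MRSV} is an isomorphism from the groupoid of string structures with underlying gerbe $\cH$ to the groupoid of simplicial extensions of $\cH$ of weight one.
\item Suppose that $\cH$ underlies a string structure. For a suitable curving, $H=\CS(\alpha)+\pi^*H_0$ for some $H_0\in\Omega^3(N)$, and the extension class is represented by
\[
\bigl(0,\ \lambda,\ B+b_\alpha,\ \CS(\alpha)+\pi^*H_0\bigr).
\]
\item Conversely, if $H=\CS(\alpha)+\pi^*H_0$, then $\cH$ has an extension of weight one with strict connection and $b=b_\alpha$. It is unique up to a unique isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Theorem \ref{th:weight}.

For (2), the action is proper, so we may choose a strict connection. Then $b-b_\alpha$ is $\delta$-closed on $P\times G=P^{[2]}$. The complex $\Omega^2(P^{[\bullet+1]})$ is exact in positive degrees \cite{Mur}, so $b-b_\alpha=\delta\rho$ with $\rho\in\Omega^2(P)$. Subtracting $\rho$ from the curving makes $b=b_\alpha$. Now $\mu_\xi=\frac12\ip\alpha\xi$. Since $b_\alpha$ vanishes on each slice $P\times\{g\}$, equation \eqref{E:b} gives $\sigma_\xi=0$. Hence $\iota_\xi H=\iota_\xi\CS(\alpha)$ and $L_\xi H=0$, so $H-\CS(\alpha)$ is basic.

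For (3), the map $\mu_\xi=\frac12\ip\alpha\xi$ is equivariant and has $\sigma_\xi=0$. It therefore satisfies \eqref{E:M1} and \eqref{E:M2} with $w=1$, and Theorem \ref{th:moment} applies. The form $b_\alpha$ satisfies \eqref{E:b}, so it is the corresponding $b$.
\end{proof}

\begin{remark}
By \eqref{E:rdef}, a connection is strict exactly when it is a compatible connection on $\cL$ for which $\vartheta$ is parallel. Up to sign conventions, the objects in (3) are therefore the geometric string structures of \cite{Wal}. Theorems \ref{th:compact} and \ref{th:string} also recover the known fact \cite{Red,Wal} that a gerbe on $P$ underlies a string structure exactly when its class restricts to the chosen generator on the fibres.
\end{remark}

\appendix

\section{Proof of Lemma \ref{L:IM}}\label{app}

For a linear map $\mu\colon\fg\to\Omega^1(M)$, put $\nu_\xi=d_0^*\mu_\xi-\frac w2\ip\theta\xi$. We shall use
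\[
\iota_\xi\omega=-\tfrac12\ip{d\theta}\xi,\qquad
L_\xi\ip\theta\zeta=\ip\theta{[\xi,\zeta]}.
\]
Suppose that $b$ is any 2-form with $\iota_\xi b=\nu_\xi$ for all $\xi$. Cartan's formulas give
\begin{align}
\iota_\xi(db-\delta H+w\omega)&=L_\xi b-d_0^*\sigma_\xi,\label{E:A1}\\
\iota_\zeta(L_\xi b-d_0^*\sigma_\xi)&=d_0^*\bigl(L_\xi\mu_\zeta-\iota_\zeta\sigma_\xi-\mu_{[\xi,\zeta]}\bigr).\label{E:A2}
\end{align}

Let $b$ solve \eqref{E:strict}. The second equation reads
\[
b(m,g_1g_2)=b(m,g_1)+b(mg_1,g_2)+w\kappa(g_1,g_2).
\]
Restricting to $g_1=g_2=1$ gives $b|_{M\times\{1\}}=0$. Contracting with $\xi$ in the variable $g_2$, and then restricting to $g_2=1$, gives $\iota_\xi b=\nu_\xi$. A second contraction with $\xi$ gives \eqref{E:M1}. Equation \eqref{E:A1} gives the last part of \eqref{E:b}, and then \eqref{E:A2} gives \eqref{E:M2}.

The contractions $\iota_\xi b$, together with the restrictions $\beta_g=b|_{M\times\{g\}}$, determine $b$. Write $R_g(m)=mg$. By \eqref{E:b}, the function $\beta\colon G\to\Omega^2(M)$ satisfies
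\begin{equation}\label{E:beta}
\beta_1=0,\qquad(\xi\beta)_g=R_g^*\sigma_\xi.
\end{equation}
As $G$ is connected, $\mu$ determines $b$.

Conversely, let $G$ be simply connected and let $\mu$ satisfy \eqref{E:M1} and \eqref{E:M2}. Using $d\sigma_\xi=L_\xi H$, we find
\[
d\mu_{[\xi,\zeta]}=L_\xi d\mu_\zeta-L_\zeta\sigma_\xi+\iota_\zeta L_\xi H,\qquad
\iota_{[\xi,\zeta]}H=L_\xi\iota_\zeta H-\iota_\zeta L_\xi H.
\]
Adding these gives $\sigma_{[\xi,\zeta]}=L_\xi\sigma_\zeta-L_\zeta\sigma_\xi$. This says that the $\Omega^2(M)$-valued 1-form $\xi\mapsto R_g^*\sigma_\xi$ on $G$ is closed. So \eqref{E:beta} has a smooth solution $\beta$.

By \eqref{E:M1}, $\iota_\zeta\nu_\xi$ is antisymmetric in $\xi$ and $\zeta$. There is therefore a unique 2-form $b$ with $\iota_\xi b=\nu_\xi$ and $b|_{M\times\{g\}}=\beta_g$. The form $L_\xi b-d_0^*\sigma_\xi$ is killed by every $\iota_\zeta$, by \eqref{E:A2} and \eqref{E:M2}. It vanishes on every slice $M\times\{g\}$, by \eqref{E:beta}. So it is zero.

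By \eqref{E:A1}, the closed form $db-\delta H+w\omega$ is killed by every $\iota_\xi$, and so is pulled back from $M$. It vanishes on $M\times\{1\}$, and hence everywhere.

It follows that $\delta b+w\kappa$ is closed. Its contraction with $\xi$ in the variable $g_2$ is
\[
-\tfrac w2\ip{\theta_2}\xi+\tfrac w2\ip{\Ad_{g_2}^{-1}\theta_1+\theta_2}\xi-\tfrac w2\ip{\theta_1}{\Ad_{g_2}\xi}=0.
\]
So it does not depend on $g_2$, and it vanishes at $g_2=1$. Thus $b$ solves \eqref{E:strict}, and its moment map is $\mu$. \qed

\end{document}
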